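\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\title{A short proof of the equivalence between Sobolev extension on trees and in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\plane}[1]{\|#1\|_{L^{2,p}(\R^2)}}
\newcommand{\tree}[1]{\|#1\|_{L^{1,p}(V)}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\maketitle

\begin{abstract}
Let $1<p<2$. To a finite tree $V$ with radially decaying weights, Carruth and Israel attached a finite set $E\subset\R^2$. They proved that linear extension from the leaves of $V$ into $L^{1,p}(V)$ and linear extension from $E$ into $L^{2,p}(\R^2)$ can be carried out with comparable norms. We give a short proof of this theorem, for the same set $E$. The proof rests on three explicit linear maps and needs no Whitney decomposition, partition of unity, or maximal function.
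\end{abstract}

\section{Introduction}\label{sec: intro}

Let $1<p<2$. When $\Omega$ is the plane, a rectangle, or a triangle, $L^{2,p}(\Omega)$ stands for the space of continuous functions $F:\Omega\to\R$ with weak second derivatives in $L^p(\Omega)$. Its seminorm is
\[
\|F\|_{L^{2,p}(\Omega)}=\|\nabla^2F\|_{L^p(\Omega)}.
\]
When $E\subset\R^2$ is finite, $L^{2,p}(E)$ stands for the space of all $f:E\to\R$, with the trace seminorm
\[
\|f\|_{L^{2,p}(E)}=\inf\{\plane{F}: F|_E=f\}.
\]
A map $T:L^{2,p}(E)\to L^{2,p}(\R^2)$ with $Tf|_E=f$ for all $f$ is called an \emph{extension operator}. The planar Sobolev extension problem asks for a linear extension operator whose norm is bounded independently of $E$.

For exponents larger than the dimension, the corresponding problem was solved by C.~Fefferman, A.~Israel, and G.K.~Luli \cite{FIL}. In the range $1<p<2$, M.~Drake, C.~Fefferman, K.~Ren, and A.~Skorobogatova \cite{DFRS} treated finite subsets of a line. J.~Carruth and A.~Israel \cite{CI1} treated a family of fractal sets, by reduction to a theorem of C.~Fefferman and B.~Klartag \cite{FK} on binary trees. In \cite{CI2} they turned that reduction into an equivalence, valid for a much larger class of trees. The purpose of this article is to give a simpler proof of the equivalence.

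Let $V$ be a finite tree with root $o$ and at least one edge. We assume that $V$ is \emph{$N$-ary}, meaning that every vertex other than a leaf has between $2$ and $N$ children. Write $\partial V$ for the set of leaves, $V_0=V\setminus\{o\}$, and $\pi(v)$ for the parent of $v\in V_0$. A vertex counts as one of its own ancestors, and two vertices are \emph{unrelated} if neither is an ancestor of the other.

Given positive weights $\{W_v\}_{v\in V}$ with $W_o=1$, the spaces $L^{1,p}(V)$ and $L^{1,p}(\partial V)$ consist of all real functions on $V$ and on $\partial V$, with seminorms
\begin{align*}
\tree{\Phi}&=\Big(\sum_{v\in V_0}|\Phi(v)-\Phi(\pi(v))|^p\,W_v^{2-p}\Big)^{1/p},\\
\|\phi\|_{L^{1,p}(\partial V)}&=\inf\{\tree{\Phi}:\Phi|_{\partial V}=\phi\}.
\end{align*}
In this setting an extension operator is a map $H:L^{1,p}(\partial V)\to L^{1,p}(V)$ with $H\phi|_{\partial V}=\phi$ for all $\phi$. The weights are \emph{radially decaying} with parameter $\varepsilon$ if
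\begin{equation}\label{eq: decay}
W_v\le\varepsilon W_{\pi(v)}\qquad(v\in V_0).
\end{equation}

\begin{thm}[Carruth--Israel]\label{thm: main}
Let $N\ge2$, and let $V$ be an $N$-ary tree whose weights satisfy \eqref{eq: decay} with $\varepsilon\le 1/(8N)$. There is a finite set $E\subset\R^2$, given by \eqref{eq: E} below, such that the following hold for every $1<p<2$ with a constant $C=C(p,N)$.
\begin{enumerate}
\item Each bounded linear extension operator $H:L^{1,p}(\partial V)\to L^{1,p}(V)$ yields a linear extension operator $T:L^{2,p}(E)\to L^{2,p}(\R^2)$ with $\|T\|\le C\|H\|$.
\item Each bounded linear extension operator $T:L^{2,p}(E)\to L^{2,p}(\R^2)$ yields a linear extension operator $H:L^{1,p}(\partial V)\to L^{1,p}(V)$ with $\|H\|\le C\|T\|$.
\end{enumerate}
Thus operators of one kind exist exactly when operators of the other kind do, and the two optimal norms agree up to a factor of $C$.
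\end{thm}

This is \cite[Theorem 1]{CI2}, with the explicit value $1/8$ for the absolute constant called $k_0$ there.

Both extension problems have very recently been solved. D.~Yang, W.~Yuan, and Y.~Zhao \cite{YYZ} and, independently, F.~Jiang and G.K.~Luli \cite{JL} construct $H$ with $\|H\|\le C(p)$ on every finite weighted tree, and \cite{YYZ} goes on to construct $T$ with $\|T\|\le C(p)$ for every planar set. Hence the optimal norms are comparable, even uniformly in $N$. For the set \eqref{eq: E}, however, that route passes through the full planar theorem. (The tree theorem alone gives comparable optimal norms if $E$ is replaced by a fixed four-point set, but such a set has nothing to do with $V$.) We use neither result.

We keep the set $E$ of \cite{CI2}, which is defined as follows. Give the vertices $v\in V_0$ labels $j(v)\in\{0,\dots,N-1\}$, so that siblings have different labels. Define $\Psi:V\to\R$ by
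\begin{equation}\label{eq: psi}
\Psi(o)=0,\qquad \Psi(v)=\Psi(\pi(v))+\frac{j(v)}{N-1}\,W_{\pi(v)}.
\end{equation}
Put $\Delta=\min_{v\in\partial V}W_v$ and $z_v=(\Psi(v),W_v)$. Then
\begin{equation}\label{eq: E}
E=E_1\cup E_2,\qquad E_1=([0,2)\cap\Delta\Z)\times\{0\},\qquad E_2=\{z_v:v\in\partial V\}.
\end{equation}

As in \cite{CI1,CI2}, we regard a function on $V$ as a list of vertical slopes of a function on the plane. Those papers treat $E_1$ and $E_2$ together, through a Whitney decomposition adapted to $E$. We treat them separately, by means of three linear maps.
\begin{itemize}
\item The map $S$ extends data from $E_1$ by smoothing the piecewise affine interpolant. Subtracting this extension leaves data that vanish on $E_1$.
\item The map $A$ passes from the tree to the plane. It is a sum with one cutoff function for each edge. The Hessians of the summands have disjoint supports, so the seminorm can be computed exactly. This takes the place of the patching and packing estimates of \cite{CI2}.
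\item The map $B$ passes from the plane to the tree. It averages $\partial_2F$ over one rectangle for each vertex. Two of these rectangles meet precisely when their vertices are adjacent, so neighboring averages can be compared in one step. This takes the place of the chains of annuli in \cite{CI2}.
\end{itemize}
We construct $S$ in Section \ref{sec: line}, and $A$ and $B$ in Section \ref{sec: slopes}. In Sections \ref{sec: plane} and \ref{sec: tree} we compose them to obtain the two parts of Theorem \ref{thm: main}.

\section{Preliminaries}\label{sec: prelim}

From now on $V$, its weights, and $p$ are as in Theorem \ref{thm: main}. The symbol $\lesssim$ hides a constant depending only on $p$ and $N$. Points of the plane are written $z=(x,y)$, and $(F)_\Omega$ is the mean of $F$ over $\Omega$. Rectangles are closed and parallel to the axes. The concentric double of an interval $I$ or a square $Q$ is denoted by $2I$ or $2Q$. For $b>0$, let
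\[
D_b=\{(x,y):x\ge0,\ y\ge0,\ x+y\le b\}.
\]

We quote three textbook facts, for two fixed domains. Let $\Omega$ be the unit square or the triangle $D_1$, let $1<r<2$, and let $W^{2,r}$ be the usual inhomogeneous Sobolev space.
\begin{enumerate}[label=(\roman*)]
\item If $P_F$ is the affine function with $(P_F)_\Omega=(F)_\Omega$ and $\nabla P_F=(\nabla F)_\Omega$, then $\|F-P_F\|_{W^{2,r}(\Omega)}\le C(r)\|F\|_{L^{2,r}(\Omega)}$. This is Poincar\'e's inequality \cite[(7.45)]{GT}, used twice.
\item $W^{2,r}(\Omega)$ embeds continuously in the H\"older space $C^{0,2-2/r}(\Omega)$; see \cite[Theorem 4.12]{AF}.
\item There is a bounded linear extension operator $W^{2,r}(\Omega)\to W^{2,r}(\R^2)$; see \cite[Chapter VI, Theorem 5]{Stein}.
\end{enumerate}
We use them in the following scale-invariant form.

\begin{lem}\label{lem: sobolev}
Let $1<r<2$.
\begin{enumerate}
\item If $R$ is a rectangle whose long side is at most $M$ times its short side, and $F\in L^{2,r}(R)$, then for all $z,z'\in R$,
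\begin{equation}\label{eq: sobolev}
|F(z)-F(z')-(\nabla F)_R\cdot(z-z')|\le C(r,M)\,|z-z'|^{2-2/r}\|F\|_{L^{2,r}(R)}.
\end{equation}
\item For each $b>0$ there is a linear extension operator $L^{2,r}(D_b)\to L^{2,r}(\R^2)$ of norm at most $C(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
On the unit square, apply (i) and (ii) to $F-P_F$. On $D_1$, extend $F-P_F$ by (iii), add back $P_F$, and use (i). Translations and dilations do not change the constants in either statement. Stretching one coordinate by a factor between $1$ and $M$ changes the constant in \eqref{eq: sobolev} by a factor bounded in terms of $r$ and $M$.
\end{proof}

\section{Intervals associated with the map $\Psi$}\label{sec: psi}

To avoid treating the root separately, we set $W_{\pi(o)}=8N$. Then
\begin{equation}\label{eq: decay2}
W_v\le \frac{W_{\pi(v)}}{8N}\le\frac{W_{\pi(v)}}{16}\qquad(v\in V).
\end{equation}
By \eqref{eq: psi}, $\Psi(v)+W_v$ is at most the sum of the weights of the ancestors of $v$. Hence
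\begin{equation}\label{eq: range}
0\le\Psi(v)<\Psi(v)+\Delta\le\sum_{k\ge0}16^{-k}<2\qquad(v\in\partial V).
\end{equation}
For $v\in V$, define two intervals centered at $\Psi(v)$:
\[
I_v=\{x:|x-\Psi(v)|\le 2W_v\},\qquad J_v=\Big\{x:|x-\Psi(v)|\le \frac{W_{\pi(v)}}{2N}\Big\}.
\]

\begin{lem}\label{lem: nest}
We have $2I_v\subset J_v$ for $v\in V$, and $J_v\subset I_{\pi(v)}$ for $v\in V_0$. If $v$ and $w$ are unrelated, then $J_v$ and $J_w$ are disjoint.
\end{lem}

\begin{proof}
The first inclusion follows from \eqref{eq: decay2}, and the second from the bound $|\Psi(v)-\Psi(\pi(v))|\le W_{\pi(v)}$. If $v,w$ are distinct children of $u$, then $J_v$ and $J_w$ have length $W_u/N$ and their centers are at least $W_u/(N-1)$ apart, so they are disjoint. By the two inclusions, disjointness passes to the descendants of $v$ and $w$.
\end{proof}

In particular, different leaves give different points of $E_2$.

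\section{Extension from the set $E_1$}\label{sec: line}

The next lemma is a special case of the main theorem of \cite{DFRS}, but equal spacing allows a short direct proof. We adapt the classical lifting of boundary values by averages, due to Gagliardo \cite{Gagliardo} and used on triangles by Babu\v{s}ka and Suri \cite{BS}. The use of an auxiliary exponent $r<p$ follows \cite{CI1,CI2}.

\begin{lem}\label{lem: S}
There is a linear extension operator $S:L^{2,p}(E_1)\to L^{2,p}(\R^2)$ with $\|S\|\lesssim1$.
\end{lem}

\begin{proof}
Let $(b,0)$ be the last point of $E_1$, so that $E_1\subset D_b$. Given $f:E_1\to\R$, let $\bar f:\R\to\R$ be its piecewise affine interpolant, with the first and last pieces continued to infinity. Fix $\eta\in C_c^\infty((0,1))$ with $\int\eta(t)\,dt=1$ and $\int t\eta(t)\,dt=0$. Writing $h=y+\Delta$, define
\[
U(x,y)=\int_\R \bar f(s)K(x,y,s)\,ds,\qquad K(x,y,s)=\frac1h\,\eta\Big(\frac{s-x}{h}\Big).
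\]
The function $U$ is smooth on $\{y>-\Delta\}$ and depends linearly on $f$. The kernel vanishes unless $s\in[x,x+h]$, it satisfies $|\nabla^2_{x,y}K|\lesssim h^{-3}$, and
\begin{equation}\label{eq: reproduce}
\int_\R\ell(s)K(x,y,s)\,ds=\ell(x)\qquad\text{for every affine }\ell:\R\to\R.
\end{equation}
If $(x,0)\in E_1$, then $\bar f$ is affine on $[x,x+\Delta]$. So \eqref{eq: reproduce} gives $U|_{E_1}=f$. Since the right side of \eqref{eq: reproduce} has zero Hessian, we also get, for every affine $\ell$,
\begin{equation}\label{eq: hessian}
|\nabla^2U(x,y)|\lesssim h^{-2}\sup_{[x,x+h]}|\bar f-\ell|.
\end{equation}

Let $F\in L^{2,p}(\R^2)$ be any extension of $f$, and put $r=(1+p)/2$. Fix $(x,y)\in D_b$ and let $Q=(x,0)+[-3h,3h]^2$. By \eqref{eq: sobolev}, there is an affine function $P$ with
\[
\sup_Q|F-P|\lesssim h^{2-2/r}\|F\|_{L^{2,r}(Q)}.
\]
Every $s\in[x,x+h]$ lies in $[0,b+\Delta]$. Hence there are adjacent points $a,a'\in E_1$ within $2\Delta$ of $(s,0)$, and a number $\lambda\in[-1,1]$, such that
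\[
(s,0)=\lambda a+(1-\lambda)a',\qquad \bar f(s)=\lambda F(a)+(1-\lambda)F(a').
\]
Both points belong to $Q$, so $|\bar f(s)-P(s,0)|\le3\sup_Q|F-P|$. Take $\ell=P(\cdot,0)$ in \eqref{eq: hessian}. With $g=|\nabla^2F|^r$, the result is
\[
|\nabla^2U(x,y)|^r\lesssim h^{-2}\int_Qg=\int_{[-3,3]^2}g(x+\sigma h,\tau h)\,d\sigma\,d\tau.
\]
For fixed $\sigma$ and $\tau$, the affine map $(x,y)\mapsto(x+\sigma h,\tau h)$ has determinant $\tau$. Minkowski's integral inequality in $L^{p/r}(D_b)$ therefore gives
\[
\|U\|_{L^{2,p}(D_b)}^r\lesssim\|g\|_{L^{p/r}(\R^2)}\int_{-3}^3|\tau|^{-r/p}\,d\tau\lesssim\plane{F}^r.
\]
Let $Sf$ be the extension of $U|_{D_b}$ given by Part 2 of Lemma \ref{lem: sobolev}. Taking the infimum over $F$ proves the lemma.
\end{proof}

\section{Vertical slopes and the set $E_2$}\label{sec: slopes}

Let
\[
X=\{F\in L^{2,p}(\R^2):F|_{E_1}=0\}.
\]
We construct bounded linear maps in both directions between $L^{1,p}(V)$ and $X$. Under each of them, the value at a leaf $v$ corresponds to the slope $F(z_v)/W_v$. The first map uses nested cutoff functions, a device familiar from capacity estimates for Cantor sets.

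\begin{lem}\label{lem: A}
There is a linear map $A:L^{1,p}(V)\to X$ such that
\[
A\Phi(z_v)=W_v\Phi(v)\quad(v\in\partial V),\qquad \plane{A\Phi}\lesssim\tree{\Phi}.
\]
\end{lem}

\begin{proof}
Let $Q_v=I_v\times[-2W_v,2W_v]$. By Lemma \ref{lem: nest} and \eqref{eq: decay2}, we have $2Q_v\subset Q_{\pi(v)}$ for $v\in V_0$, and $2Q_v$ misses $2Q_w$ when $v,w$ are unrelated. It follows that the sets $2Q_v\setminus Q_v$ are pairwise disjoint.

Fix a smooth function $\theta$ that is supported in $[-4,4]^2$ and equals $1$ near $[-2,2]^2$. Then
\[
\theta_v(x,y)=\theta\Big(\frac{x-\Psi(v)}{W_v},\frac{y}{W_v}\Big)
\]
is supported in $2Q_v$ and equals $1$ near $Q_v$. Define
\[
A\Phi(x,y)=y\,\Big(\Phi(o)+\sum_{w\in V_0}\big(\Phi(w)-\Phi(\pi(w))\big)\,\theta_w(x,y)\Big).
\]
This function vanishes on the $x$-axis, and hence on $E_1$. If $v$ is a leaf, each $w$ is either an ancestor of $v$ or unrelated to $v$. Since $z_v\in Q_v$, we have $\theta_w(z_v)=1$ in the first case and $\theta_w(z_v)=0$ in the second. The sum telescopes, and $A\Phi(z_v)=W_v\Phi(v)$.

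The Hessian of $y\theta_w$ vanishes outside $2Q_w\setminus Q_w$, and scaling shows that $\plane{y\theta_w}^p=W_w^{2-p}\plane{y\theta}^p$. By disjointness,
\[
\plane{A\Phi}=\plane{y\theta}\,\tree{\Phi}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem: B}
There is a linear map $B:X\to L^{1,p}(V)$ such that
\[
BF(v)=F(z_v)/W_v\quad(v\in\partial V),\qquad \tree{BF}\lesssim\plane{F}.
\]
\end{lem}

\begin{proof}
For $v\in V$, consider the rectangle
\[
R_v=\begin{cases}
J_v\times[W_v,2W_{\pi(v)}]&\text{if }v\notin\partial V,\\
J_v\times[0,2W_{\pi(v)}]&\text{if }v\in\partial V.
\end{cases}
\]
Its width is $W_{\pi(v)}/N$, so \eqref{eq: sobolev} holds on $R_v$ with $M=2N$ and $r=p$. Given $F\in X$, put
\[
m_v=(\partial_2F)_{R_v},\qquad e_v=\|F\|_{L^{2,p}(R_v)}.
\]
Define $BF(v)=F(z_v)/W_v$ if $v$ is a leaf, and $BF(v)=m_v$ otherwise.

Suppose that $R_v$ meets $R_w$, where $v\ne w$. By Lemma \ref{lem: nest}, we may assume that $v$ is an ancestor of $w$. Then $v$ is not a leaf, and comparing heights gives $W_v\le2W_{\pi(w)}$. By \eqref{eq: decay2}, this forces $v=\pi(w)$. A tree has no three mutually adjacent vertices, so no point lies in three of the rectangles. Therefore
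\begin{equation}\label{eq: overlap}
\sum_{v\in V}e_v^p\le2\plane{F}^p.
\end{equation}

Let $v\in V_0$ and $u=\pi(v)$. The points $z=(\Psi(v),2W_u)$ and $z'=(\Psi(v),W_u)$ lie in both $R_v$ and $R_u$. Apply \eqref{eq: sobolev} to this pair in each rectangle, subtract, and divide by $W_u$. As $p<2$ and $W_v\le W_u$, we obtain
\begin{equation}\label{eq: edge}
|m_v-m_u|\lesssim W_u^{1-2/p}(e_v+e_u)\le W_v^{1-2/p}(e_v+e_u).
\end{equation}

Now let $v$ be a leaf. By \eqref{eq: range}, we can write $(\Psi(v),0)=\lambda a+(1-\lambda)a'$ with $\lambda\in[0,1]$ and adjacent points $a,a'\in E_1$. Since $\Delta\le W_v$, these points lie in $R_v$, within $2W_v$ of $z_v\in R_v$. Apply \eqref{eq: sobolev} to the pairs $(z_v,a)$ and $(z_v,a')$, and average with weights $\lambda$ and $1-\lambda$. We have $F(a)=F(a')=0$ and $z_v-\lambda a-(1-\lambda)a'=(0,W_v)$, so division by $W_v$ gives
\begin{equation}\label{eq: leaf}
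|F(z_v)/W_v-m_v|\lesssim W_v^{1-2/p}e_v.
\end{equation}

By \eqref{eq: edge} and \eqref{eq: leaf}, every $v\in V_0$ satisfies
\[
|BF(v)-BF(\pi(v))|^p\,W_v^{2-p}\lesssim e_v^p+e_{\pi(v)}^p.
\]
When we sum over $v$, each term $e_w^p$ occurs at most $N+1$ times on the right. The lemma now follows from \eqref{eq: overlap}.
\end{proof}

\section{The extension operator for the plane}\label{sec: plane}

We prove Part 1 of Theorem \ref{thm: main}. Let $H$ be a bounded linear extension operator for the tree. Then $\|H\|\ge1$, because $V$ has at least two leaves and a nonconstant function on $\partial V$ has positive trace seminorm.

Given $f:E\to\R$, define
\[
G=S(f|_{E_1}),\qquad \phi(v)=\frac{f(z_v)-G(z_v)}{W_v}\quad(v\in\partial V),\qquad Tf=G+AH\phi.
\]
The map $T$ is linear. By Lemmas \ref{lem: S} and \ref{lem: A}, we have $Tf=G=f$ on $E_1$, and $Tf(z_v)=G(z_v)+W_v\phi(v)=f(z_v)$ for each leaf $v$. Thus $T$ is an extension operator.

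Let $F\in L^{2,p}(\R^2)$ satisfy $F|_E=f$. Lemma \ref{lem: S} gives $\plane{G}\lesssim\plane{F}$. Moreover $F-G\in X$, and by Lemma \ref{lem: B} the function $B(F-G)$ extends $\phi$. Hence
\[
\|\phi\|_{L^{1,p}(\partial V)}\le\tree{B(F-G)}\lesssim\plane{F}.
\]
By Lemma \ref{lem: A},
\[
\plane{Tf}\lesssim\plane{G}+\|H\|\,\|\phi\|_{L^{1,p}(\partial V)}\lesssim\|H\|\,\plane{F}.
\]
Taking the infimum over $F$ gives $\|T\|\lesssim\|H\|$.

\section{The extension operator for the tree}\label{sec: tree}

It remains to prove Part 2. Let $T$ be a bounded linear extension operator for $E$. Given $\phi:\partial V\to\R$, define $f:E\to\R$ as in \cite{CI2}, by $f|_{E_1}=0$ and $f(z_v)=W_v\phi(v)$. Then $Tf\in X$, and we set
\[
H\phi=BTf.
\]
By Lemma \ref{lem: B}, $H$ is a linear extension operator. If $\Phi:V\to\R$ extends $\phi$, then $A\Phi$ extends $f$ by Lemma \ref{lem: A}. Therefore
\[
\tree{H\phi}\lesssim\plane{Tf}\le\|T\|\,\plane{A\Phi}\lesssim\|T\|\,\tree{\Phi}.
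\]
Taking the infimum over $\Phi$ gives $\|H\|\lesssim\|T\|$, and Theorem \ref{thm: main} is proved.

\end{document}
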